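\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calD{\mathcal{D}}
\def\calG{\mathcal{G}}
\def\calL{\mathcal{L}}
\def\bfn{\mathbf{n}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Products of roots of the identity on an infinite-dimensional Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

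\begin{document}

\maketitle

\begin{abstract}
Every invertible bounded operator on an infinite-dimensional complex Hilbert space is shown to be a product of five involutions, which is optimal. More generally, all invertible operators can be written $A_1\cdots A_k$ with $A_i^{n_i}=I$ if and only if $\sum_i(1-1/n_i)>2$; on a separable space, we also determine which operators have such a factorization when this sum equals $2$.
\end{abstract}

\vskip 2mm
\noindent
\emph{AMS Classification:} 47A68; 15A23; 20H10

\vskip 2mm
\noindent
\emph{Keywords:} Hilbert space, Factorization, Involution, Root of the identity, Shift, Fuchsian group.

\section{Introduction}

The number of involutions that are needed to factor an invertible linear map is known in two algebraic settings:
\begin{itemize}
\item For square matrices with determinant $\pm1$, four involutions are enough \cite{GHR};
\item For automorphisms of an infinite-dimensional vector space without topology, four are enough again \cite{dSPinvol}.
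\end{itemize}

This article deals with bounded operators on a Hilbert space. Here the unitary operators were handled by Halmos and Kakutani \cite{HK}, but for general invertible operators the known upper and lower bounds do not match. How many involutions are needed? How many $n$-th roots of the identity? If the order of each factor is prescribed separately, which lists of orders yield all the invertible operators? We shall answer these three questions.

Let us fix the notation. Unless stated otherwise, $H$ is a separable infinite-dimensional complex Hilbert space, $\calL(H)$ is its algebra of bounded operators and $\GL(H)$ is the group of invertible ones. Countable orthogonal sums of copies of $H$ are identified with $H$ when convenient. On $H^N$, we denote by $Xe_{ij}$ the operator matrix whose only non-zero entry is $X$, in position $(i,j)$. Brackets stand for \emph{multiplicative} commutators: $[A,B]=ABA^{-1}B^{-1}$. As in \cite{BP65}, an operator is of \textbf{class (F)} if it is not of the form $\lambda I+K$ with $\lambda\in\C$ and $K$ compact.

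Our terminology and, in part, our use of shifts are taken from de Seguins Pazzis's work on sums of quadratic endomorphisms \cite{dSPsum}. He cuts the space into a well-ordered chain of strata that is adapted to the given endomorphism. Two of the summands form a \emph{connector}, which links each stratum to the next one and turns the endomorphism into a direct sum of shifts, called an \emph{elementary} endomorphism. On a Hilbert space there are two obstacles. An operator comes with no usable chain of invariant subspaces, and the change of basis along a chain is in general unbounded, already for $2I$. We shall therefore use strata that reduce the operator only approximately, and connect them along a tiling of a compact surface. Elementary operators, placed on the handles of the surface, will absorb both the diagonal blocks and the error of the approximation.

\section{Main results}

\begin{Def}
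Let $\bfn=(n_1,\dots,n_k)$ be a list of integers greater than $1$. An element $T$ of a unital algebra is an \textbf{$\bfn$-product} if the algebra has elements $A_1,\dots,A_k$ such that
$$T=A_1\cdots A_k \quad\text{and}\quad A_i^{n_i}=1 \ \text{ for } 1\leq i\leq k.$$
We put
$$\kappa(\bfn):=\sum_{i=1}^k\Bigl(1-\frac1{n_i}\Bigr).$$
\end{Def}

\begin{theo}\label{hyperbolic}
Every element of $\GL(H)$ is an $\bfn$-product if and only if $\kappa(\bfn)>2$.
\end{theo}

\begin{theo}\label{euclidean}
Assume that $\kappa(\bfn)=2$, i.e.\ that $\bfn$ is a permutation of $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. An element of $\GL(H)$ is an $\bfn$-product if and only if it is not of the form $\lambda I+K$ with $|\lambda|\neq1$ and $K$ compact.
\end{theo}

\begin{cor}\label{widths}
Every element of $\GL(H)$ is a product of five involutions, a product of four cube roots of the identity, and, for each $n\geq4$, a product of three $n$-th roots of the identity. None of these numbers can be lowered.
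\end{cor}

Radjavi proved in 1981 that seven involutions suffice \cite{Radjavi}. Four were known to be too few, and the question whether five suffice is recorded as open in \cite{dSPinvol}, where Radjavi's bound is reported as the best available one. For $n>2$, Hladnik, Omladi\v{c} and Radjavi \cite{HOR} obtained five $n$-th roots for an arbitrary invertible operator, and four for a normal one. Theorem \ref{hyperbolic} also covers mixed orders: for instance, every invertible operator can be written $ABC$ with $A^2=B^3=C^7=I$. The statements on involutions are multiplicative counterparts of the theorems of Pearcy and Topping \cite{PT} and of Wang and Wu \cite{WW} on sums of five and of four square-zero operators. We do not describe the $\bfn$-products when $\kappa(\bfn)<2$.

The threshold $2$ comes from the group
$$\Gamma:=\langle x_1,\dots,x_k \mid x_1^{n_1}=\cdots=x_k^{n_k}=x_1\cdots x_k=1\rangle,$$
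about which we use the following classical facts \cite{ZVC}. If $k\leq2$ then $\Gamma$ is finite. If $k\geq3$ then $\Gamma$ is a cocompact discrete group of orientation-preserving isometries of the sphere, the Euclidean plane or the hyperbolic plane, according as $\kappa(\bfn)$ is less than, equal to or greater than $2$. The quotient is a sphere with $k$ cone points, of orders $n_1,\dots,n_k$. In the Euclidean case, the translations form a subgroup isomorphic to $\Z^2$, of index $\max_i n_i$. In the hyperbolic case, $\Gamma$ has a torsion-free normal subgroup of finite index.

We dispose at once of the negative parts of the theorems. For four involutions, the following obstruction is the known one, see \cite{dSPinvol}.

\begin{prop}\label{obstruction}
Assume that $\kappa(\bfn)\leq2$. If a scalar $\lambda$ is an $\bfn$-product in a non-zero unital complex Banach algebra, then $|\lambda|=1$.
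\end{prop}

\begin{proof}
Suppose that $|\lambda|\neq1$, and let $E$ be the group generated by the factors. Then $E/\langle\lambda\rangle$ is a quotient of $\Gamma$, so it has an abelian subgroup $M/\langle\lambda\rangle$ of finite index $m$. For $a,b\in M$ we have $aba^{-1}=\lambda^jb$ for some $j\in\Z$, and comparing spectral radii gives $j=0$. Thus $M$ is abelian. The transfer homomorphism $E\to M$ maps the central element $\lambda$ to $\lambda^m$. Its image is finite, because $E$ is generated by finitely many elements of finite order. Hence $\lambda$ is a root of unity, a contradiction.
\end{proof}

Applied to the Calkin algebra, this proves the ``only if'' parts of Theorems \ref{hyperbolic} and \ref{euclidean}.

\begin{Rem}\label{interior}
The set of $\bfn$-products is invariant under similarity. Hence $T$ is an $\bfn$-product as soon as some norm limit of operators similar to $T$ is an \emph{interior} point of that set.
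\end{Rem}

Sections \ref{elemsection} and \ref{stratsection} contain the tools. We finish the proof of Theorem \ref{hyperbolic} in Section \ref{hypsection}, and that of Theorem \ref{euclidean} in Section \ref{eucsection}.

\section{Elementary operators}\label{elemsection}

We call a unitary operator $U$ \textbf{elementary with base $M$} if $M$ is a closed infinite-dimensional subspace and $H$ is the orthogonal sum of the spaces $U^nM$, $n\in\Z$. Any closed subspace of infinite dimension and codimension is the base of such an operator. The telescoping identities in this section are classical, compare \cite{Halmos,BP66}.

\begin{lemma}\label{shift}
Let $U$ be elementary with base $M$, and split $H=M\oplus M^\perp$.
\begin{enumerate}[(a)]
\item Let $Z\in\GL(M)$. Let $W$ act on $U^nM$ as $U^nZU^{-n}$ for $n\geq0$, and as the identity for $n<0$. Then $W\in\GL(H)$ and $[W,U]=Z\oplus I$.
\item For every $X\in\calL(M)$, there exists $Y\in\calL(H)$ such that $X\oplus0=Y-UYU^{-1}$.
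\end{enumerate}
\end{lemma}

\begin{proof}
The block-diagonal operators $W$ and $UWU^{-1}$ agree on $U^nM$ for $n\neq0$, and they induce $Z$ and $I$ on $M$. This gives (a). For (b), let $Y$ act on $U^nM$ as $U^nXU^{-n}$ for $n\geq0$, and as $0$ for $n<0$.
\end{proof}

\begin{cor}\label{absorb}
\begin{enumerate}[(a)]
\item Every element of $\GL(H)$ is a product of four commutators.
\item There are elementary operators $U_1,U_2,U_3$ such that every element of $\calL(H)$ has the form $\sum_{j=1}^3(Y_j-U_jY_jU_j^{-1})$ with $Y_j\in\calL(H)$.
\end{enumerate}
\end{cor}

\begin{proof}
By polar decomposition, an invertible operator is a product of two invertible normal operators. By the spectral theorem, each of them splits as $Z\oplus Z'=(Z\oplus I)(I\oplus Z')$ with two infinite-dimensional summands. Lemma \ref{shift}(a) then gives (a).

For (b), write $H=H_1\oplus H_2\oplus H_3$ with orthogonal infinite-dimensional summands, and take $U_j$ with base $H_j^\perp$. Every operator is a sum of three operators $X_j\oplus0$ with $X_j\in\calL(H_j^\perp)$, to which Lemma \ref{shift}(b) applies.
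\end{proof}

\section{Stratifications and connectors}\label{stratsection}

From now on, we assume that $\kappa(\bfn)\geq2$. In particular $k\geq3$.

\subsection{Approximate stratifications}

\begin{Def}
A \textbf{stratification} of length $N$ of $T\in\GL(H)$ is a list $(T_1,\dots,T_N)$ of elements of $\GL(H)$ such that $T_1\oplus\cdots\oplus T_N$ is a norm limit of operators unitarily equivalent to $T$.
\end{Def}

\begin{prop}\label{existstrat}
Every $T\in\GL(H)$ has stratifications of every length. If $T$ is of class (F), all their terms can be taken of class (F).
\end{prop}

\begin{proof}
Let $\mathfrak{A}$ be the unital $C^*$-algebra generated by $T$, and $\mathfrak{J}$ be the ideal of its compact elements. Voiculescu's theorem \cite{Voiculescu} states that, for every unital $*$-representation $\sigma$ of $\mathfrak{A}$ on a separable Hilbert space that vanishes on $\mathfrak{J}$, the operator $T\oplus\sigma(T)$ is a norm limit of operators unitarily equivalent to $T$.

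Take a faithful unital representation of $\mathfrak{A}/\mathfrak{J}$ on a separable space, and let $S$ be the image of $T$ under the sum of countably infinitely many copies of it. Then $S$ is invertible, and $(T,S,\dots,S)$ is a stratification of $T$ whatever its length. If $S-\lambda I$ is compact then it is zero, owing to the infinite multiplicity, and hence $T-\lambda I\in\mathfrak{J}$.
\end{proof}

\subsection{The surface along which strata are connected}

Set
$$G:=\langle x_1,\dots,x_k\mid x_1^{n_1}=\cdots=x_k^{n_k}=1\rangle \quad\text{and}\quad z:=x_1\cdots x_k.$$
The $\bfn$-products are the images of $z$ under the representations of $G$.

\begin{lemma}\label{surface}
There are a normal subgroup $\Lambda$ of $G$ of finite index $N$ that contains $z$, coset representatives $t_1,\dots,t_N$ for $\Lambda$, and a homomorphism $\chi:\Lambda\to(\R,+)$ with the following properties.
\begin{enumerate}[(a)]
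\item With $c_s:=t_s^{-1}zt_s$, the group $\Lambda$ has a presentation
$$\bigl\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_N \bigm| [a_1,b_1]\cdots[a_g,b_g]=c_1\cdots c_N\bigr\rangle.$$
\item If $\kappa(\bfn)>2$ then $g\geq7$. If $\kappa(\bfn)=2$ then $g=1$ and $N=\max_i n_i$.
\item One has $\chi(c_s)=0$ for all $s$, and the $N$ homomorphisms $\chi_s:\gamma\mapsto\chi(t_s^{-1}\gamma t_s)$ on $\Lambda$ are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be a torsion-free normal subgroup of $\Gamma$ of finite index $N$; in the Euclidean case we take the translation subgroup. The quotient of the plane by $\Gamma_0$ is a closed orientable surface $\Sigma$. By the Riemann--Hurwitz formula, its genus satisfies $2g-2=N(\kappa(\bfn)-2)$. In the hyperbolic case $g\geq2$, and replacing $\Gamma_0$ with the kernel of $\Gamma_0\to H_1(\Sigma;\Z/2)$, which is still normal in $\Gamma$, multiplies $g-1$ by $2^{2g}$. Thus we can arrange (b).

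Let $\Lambda$ be the inverse image of $\Gamma_0$ in $G$. From the sphere with $k$ cone points, remove a small open disc away from these points. The remaining orbifold has fundamental group $G$, and $z$ is its boundary loop. The cover associated with $\Lambda$ is $\Sigma$ with $N$ discs removed. Its boundary circles correspond to the cosets of $\Lambda$. Each is mapped homeomorphically onto the boundary loop, and all with the same orientation. The standard presentation of the fundamental group of a surface with boundary now gives (a): the $s$-th boundary generator is conjugate in $\Lambda$ to $t^{-1}zt$ for any $t$ in the $s$-th coset, and we incorporate the conjugating element into $t_s$.

Finally, $\Gamma/\Gamma_0$ acts faithfully on $H_1(\Sigma;\R)$. In the Euclidean case, its non-trivial elements act by non-trivial rotations. In the hyperbolic case, a non-trivial element induces an orientation-preserving isometry of $\Sigma$ whose fixed points are isolated and of index $1$. Its Lefschetz number is therefore non-negative, whereas a trivial action on $H_1$ would give $2-2g<0$. Since a real vector space is not a finite union of proper subspaces, some homomorphism $\Gamma_0\to\R$ has a trivial stabilizer in $\Gamma/\Gamma_0$. Its pull-back $\chi$ to $\Lambda$ satisfies (c).
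\end{proof}

These data are fixed in the rest of the article.

\subsection{Connectors}

We shall have to measure errors in two different norms, so we work in the following setting. A \textbf{Banach pair} $(\calB,\calA)$ consists of a unital subalgebra $\calB$ of $\calL(H)$ that is a Banach algebra for some norm, and of a two-sided ideal $\calA$ of $\calB$ that is complete for a norm satisfying
$$\|X\|_\calB\leq\|X\|_\calA \quad\text{and}\quad \max(\|BX\|_\calA,\|XB\|_\calA)\leq\|B\|_\calB\|X\|_\calA$$
for all $X\in\calA$ and $B\in\calB$. Then $(\Mat_N(\calB),\Mat_N(\calA))$ is also a Banach pair, the norm of a matrix being the sum of the norms of its entries. For Theorem \ref{hyperbolic}, only $\calA=\calB=\calL(H)$ is needed.

For $\mathcal{S}\subset\calB$, put
$$\calD(\mathcal{S},\calA):=\Vect\{BX-XB \mid B\in\mathcal{S},\ X\in\calA\}.$$
This space does not change if $\mathcal{S}$ is replaced with the unital algebra it generates, because
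$$BB'X-XBB'=\bigl(B(B'X)-(B'X)B\bigr)+\bigl(B'(XB)-(XB)B'\bigr).$$
If $B$ is invertible in $\calB$ then $\calD(\{B\},\calA)=\{X-BXB^{-1}\mid X\in\calA\}$.

\begin{Def}
Let $\rho:\Lambda\to\calB^\times$ be a homomorphism, and let $r\in\R$. The \textbf{connector} attached to $(\rho,r)$ is the representation $\pi:G\to\Mat_N(\calB)^\times$ induced from $e^{r\chi}\rho$. Explicitly, if $\gamma\in G$ and $\gamma t_s=t_{s'}\gamma'$ with $\gamma'\in\Lambda$, then the only non-zero entry in column $s$ of $\pi(\gamma)$ is $e^{r\chi(\gamma')}\rho(\gamma')$, in row $s'$.
\end{Def}

Thus each $\pi(x_i)$ permutes the $N$ summands of $H^N$, and $\pi(x_i)^{n_i}=I$. Since $zt_s=t_sc_s$ and $\chi(c_s)=0$, we have, for every $r$,
\begin{equation}\label{boundary}
\pi(x_1)\cdots\pi(x_k)=\pi(z)=\rho(c_1)\oplus\cdots\oplus\rho(c_N).
\end{equation}
The purpose of $r$ is to control the off-diagonal blocks.

\begin{prop}\label{connector}
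Let $\rho:\Lambda\to\calB^\times$ be a homomorphism. For $r$ large enough, the connector $\pi$ attached to $(\rho,r)$ is such that the space $\calD:=\calD\bigl(\{\pi(x_1),\dots,\pi(x_k)\},\Mat_N(\calA)\bigr)$ satisfies
$$\calD+\calA e_{11}=\Mat_N(\calA) \quad\text{and}\quad \calD(\rho(\Lambda),\calA)\,e_{11}\subset\calD.$$
\end{prop}

\begin{proof}
As the $x_i$ have finite order, the algebra generated by the $\pi(x_i)$ contains $\pi(G)$. Hence $\calD$ contains $Y-\pi(\gamma)Y\pi(\gamma)^{-1}$ for all $\gamma\in G$ and $Y\in\Mat_N(\calA)$. For $\gamma\in\Lambda$ and $Y=Xe_{ss'}$, this element is
\begin{equation}\label{block}
\Bigl(X-e^{r(\chi_s(\gamma)-\chi_{s'}(\gamma))}\,\rho(t_s^{-1}\gamma t_s)\,X\,\rho(t_{s'}^{-1}\gamma t_{s'})^{-1}\Bigr)e_{ss'}.
\end{equation}
The case $s=s'=1$ gives the second statement.

If $s\neq s'$, choose $\gamma\in\Lambda$ with $\chi_s(\gamma)<\chi_{s'}(\gamma)$. As $r\to+\infty$, the linear map of $X$ that appears in \eqref{block} tends in norm to the identity of $\calA$, so it is eventually surjective. There are finitely many pairs $(s,s')$, and hence for large $r$ the space $\calD$ contains all the matrices of $\Mat_N(\calA)$ with zero diagonal. Lastly, taking $\gamma=t_1t_s^{-1}$ shows that $Xe_{ss}$ is congruent modulo $\calD$ to an element of $\calA e_{11}$.
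\end{proof}

\subsection{Removing the error}

We use the theorem of Graves \cite{Graves}: if a $C^1$ map between Banach spaces, defined near a point $p$, has a surjective derivative at $p$, then its range contains a neighborhood of its value at $p$. The next computation is familiar from the deformation theory of representations of Fuchsian groups \cite{Weil}.

\begin{lemma}\label{derivative}
Let $(\calB,\calA)$ be a Banach pair, let $A_1,\dots,A_k\in\calB^\times$ and put $P:=A_1\cdots A_k$. The map
$$(Y_1,\dots,Y_k)\longmapsto\prod_{i=1}^k(I+Y_i)A_i(I+Y_i)^{-1}-P$$
is analytic from a neighborhood of $0$ in $\calA^k$ to $\calA$. The range of its derivative at $0$ is $\calD(\{A_1,\dots,A_k\},\calA)\,P$.
\end{lemma}

\begin{proof}
For the first statement, expand the product after writing
\begin{equation}\label{expand}
(I+Y_i)A_i(I+Y_i)^{-1}=A_i+(Y_iA_i-A_iY_i)(I+Y_i)^{-1}.
\end{equation}
With $P_i:=A_1\cdots A_i$ and $P_0:=I$, the derivative at $0$ is
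$$(Y_1,\dots,Y_k)\longmapsto\Bigl(\sum_{i=1}^kP_{i-1}\,(Y_i-A_iY_iA_i^{-1})\,P_{i-1}^{-1}\Bigr)P.$$
Put $E_i:=\calD(\{A_i\},\calA)$. For every $X\in\calA$ we have $P_{i-1}XP_{i-1}^{-1}-X\in E_1+\cdots+E_{i-1}$. By induction on $j$, it follows that $\sum_{i\leq j}P_{i-1}E_iP_{i-1}^{-1}=\sum_{i\leq j}E_i$. The case $j=k$ is the claim.
\end{proof}

\begin{prop}\label{criterion}
Let $(T_1,\dots,T_N)$ be a stratification of $T\in\GL(H)$. Assume that there is a homomorphism $\rho:\Lambda\to\GL(H)$ such that $\rho(c_s)$ is similar to $T_s$ for every $s$, and $\calD(\rho(\Lambda),\calL(H))=\calL(H)$. Then $T$ is an $\bfn$-product.
\end{prop}

\begin{proof}
Take a connector $\pi$ as in Proposition \ref{connector}, with $\calA=\calB=\calL(H)$. Then $\calD=\calL(H^N)$. By Lemma \ref{derivative} and the theorem of Graves, every operator close enough to $\pi(z)$ is a product of conjugates of $\pi(x_1),\dots,\pi(x_k)$, in this order. Thus $\pi(z)$ is interior to the set of $\bfn$-products. By \eqref{boundary}, so is $T_1\oplus\cdots\oplus T_N$, and Remark \ref{interior} applies.
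\end{proof}

\section{Decompositions in the hyperbolic case}\label{hypsection}

Assume that $\kappa(\bfn)>2$, so that $g\geq7$. Let $T\in\GL(H)$, and take a stratification $(T_1,\dots,T_N)$ of $T$. By Corollary \ref{absorb}(a), we can write
$$T_1\cdots T_N=[B_4,C_4]\,[B_5,C_5]\,[B_6,C_6]\,[B_7,C_7].$$
With the elementary operators $U_1,U_2,U_3$ of Corollary \ref{absorb}(b), set $\rho(c_s):=T_s$ and
$$\bigl(\rho(a_j),\rho(b_j)\bigr):=\begin{cases}
(U_j,I) & \text{if } 1\leq j\leq3,\\
(B_j,C_j) & \text{if } 4\leq j\leq7,\\
(I,I) & \text{if } 7<j\leq g.
\end{cases}$$
The defining relation of $\Lambda$ is satisfied, so $\rho$ extends to a homomorphism. Its image contains $U_1,U_2,U_3$, whence $\calD(\rho(\Lambda),\calL(H))=\calL(H)$. By Proposition \ref{criterion}, $T$ is an $\bfn$-product. This proves Theorem \ref{hyperbolic}.

Corollary \ref{widths} follows, since the least $k$ with $k(1-1/n)>2$ is $5$ for $n=2$, $4$ for $n=3$, and $3$ for $n\geq4$.

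\begin{Rem}
Theorem \ref{hyperbolic} and Corollary \ref{widths} remain true if $H$ is not separable. In that case $H$ is an orthogonal sum of $\dim H$ separable subspaces that reduce $T$. Grouping them shows that $T$ is itself unitarily equivalent to some $T_1\oplus\cdots\oplus T_N$ on $H^N$, which replaces Proposition \ref{existstrat}. In Section \ref{elemsection}, one reads ``of dimension $\dim H$'' for ``infinite-dimensional''. For the converse, apply Proposition \ref{obstruction} to $2I$ in $\calL(H)$.
\end{Rem}

\section{Decompositions in the Euclidean case}\label{eucsection}

Here $\kappa(\bfn)=2$. The surface has a single handle, and the relation of $\Lambda$ reads $[a,b]=c_1\cdots c_N$. We must factor the invertible operators $\lambda I+K$ with $|\lambda|=1$ and $K$ compact, and the invertible operators of class (F).

\subsection{Compact perturbations of scalars}

One elementary operator cannot absorb every small error. It does absorb the errors that are summable along its chain of strata, as in Friedrichs's perturbation method \cite{Friedrichs}, and this will be enough.

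\begin{prop}\label{compactcase}
Let $|\lambda|=1$, and let $K$ be a compact operator such that $Z:=I+K$ is invertible. Then $\lambda Z$ is an $\bfn$-product.
\end{prop}

\begin{proof}
\textbf{Step 1: A Banach pair.}
We write operators on $\widetilde H:=\ell^2(\Z;H)$ as matrices with entries in $\calL(H)$. Let $\calB$ and $\calA$ be defined by the finiteness of
$$\|Y\|_\calB:=\max\Bigl(\sup_m\sum_n\|Y_{mn}\|,\ \sup_n\sum_m\|Y_{mn}\|\Bigr) \quad\text{and}\quad \|X\|_\calA:=\sum_{m,n}\|X_{mn}\|,$$
respectively. Such matrices are bounded operators by the Schur test, and $(\calB,\calA)$ is a Banach pair. Let $U\in\calB^\times$ be the shift that takes each summand of $\widetilde H$ to the next one. For $X\in\calA$, define $\theta(X)$ by $\theta(X)_{mn}:=\sum_{j\geq0}X_{m-j,n-j}$. Then
$$\|\theta(X)\|_\calB\leq\|X\|_\calA \quad\text{and}\quad U\theta(X)U^{-1}=\theta(X)-X.$$

\vskip 2mm
\noindent\textbf{Step 2: A family of connectors.}
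Let $Z_0$ act as $Z$ on the summand of index $0$ and as the identity on the others. Lemma \ref{shift}(a) gives a block-diagonal $W\in\calB^\times$ with $[W,U]=Z_0$. Let $D$ act as $\lambda^{Nn}$ on the summand of index $n$. Since $|\lambda|=1$ we have $D\in\calB^\times$, and $DUD^{-1}=\lambda^NU$.

For small $X\in\calA$, put $V_X:=I+\theta(X)$, so that $UV_XU^{-1}=V_X-X$. Using $UW^{-1}U^{-1}=W^{-1}Z_0$, we find
$$[WV_XD,U]=\lambda^N\,WV_X(V_X-X)^{-1}W^{-1}Z_0=\lambda^NZ_X,$$
where
$$Z_X:=\bigl(I+WX(V_X-X)^{-1}W^{-1}\bigr)Z_0.$$
Hence there is a homomorphism $\rho_X:\Lambda\to\calB^\times$ with
$$\rho_X(a)=WV_XD,\quad \rho_X(b)=U,\quad \rho_X(c_1)=\lambda Z_X,\quad \rho_X(c_s)=\lambda I \ \ (s\geq2).$$
Fix $r$ such that Proposition \ref{connector} holds for $\rho_0$, and let $\pi_X$ be the connector attached to $(\rho_X,r)$. Near $0$ in $\calA\times\Mat_N(\calA)^k$, define
$$\Phi(X,Y_1,\dots,Y_k):=\prod_{i=1}^k(I+Y_i)\,\pi_X(x_i)\,(I+Y_i)^{-1}-\lambda I.$$
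Each map $X\mapsto\pi_X(x_i)$ is analytic with values in $\Mat_N(\calB)$. By \eqref{boundary} we have $\Phi(X,0)=\lambda(Z_X-I)e_{11}$, which is analytic with values in $\Mat_N(\calA)$. Expanding by \eqref{expand}, we see that $\Phi$ is analytic with values in $\Mat_N(\calA)$.

Put $P:=\pi_0(z)$. At $0$, the partial derivative of $\Phi$ in $X$ is $X\mapsto(WXW^{-1}e_{11})P$, with range $(\calA e_{11})P$. By Lemma \ref{derivative}, the partial derivative in $(Y_1,\dots,Y_k)$ has range $\calD P$, with $\calD$ as in Proposition \ref{connector}. By that proposition, the full derivative is surjective. Set $K_0:=(Z_0-I)e_{11}$. The theorem of Graves shows that $\lambda(I+K')$ is an $\bfn$-product whenever $K'$ is close enough to $K_0$ in $\Mat_N(\calA)$.

\vskip 2mm
\noindent\textbf{Step 3: Choosing the strata.}
It remains to find such a $K'$ that is unitarily equivalent to $K$. Let $\varepsilon>0$. Choose a finite-dimensional subspace $F$ whose orthogonal projection $Q$ satisfies $\|K-QKQ\|\leq\varepsilon$, and a closed subspace $F'\supset F$ of infinite dimension and codimension. By compactness, there is an orthonormal sequence $(f_m)_{m\geq1}$ orthogonal to $F'$ with $\|Kf_m\|+\|K^*f_m\|\leq8^{-m}\varepsilon$.

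Partition the positive integers into infinite sets $I_1,I_2,\dots$ with $\min I_j\geq j$. For $j\geq1$, let $H_j$ be the closed span of $(f_m)_{m\in I_j}$. Let $H_0\supset F'$ be the orthogonal complement of their sum, and let $Q_j$ be the orthogonal projection onto $H_j$. For $j\geq1$, both $KQ_j$ and $Q_jK$ have norm at most $4^{-j}\varepsilon$. Hence
$$\sum_{(i,j)\neq(0,0)}\|Q_iKQ_j\|\leq\sum_{i,j\geq0}2^{-i-j}\varepsilon=4\varepsilon.$$
Now $\widetilde H^N$ is a countable sum of copies of $H$, and $K_0$ acts as $K$ on one of them and as $0$ on the others. Map $H_0$ onto that copy by a unitary operator that is the identity on $F$, and map $H_1,H_2,\dots$ unitarily onto the other copies. This carries $K$ to an operator $K'$ whose distinguished entry is within $2\varepsilon$ of $K$. Thus $K'$ is within $6\varepsilon$ of $K_0$ in $\Mat_N(\calA)$.
\end{proof}

\subsection{A triangular factorization}

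For operators of class (F) we need an auxiliary result, modelled on Sourour's factorization of matrices \cite{Sourour}. We begin with a variant of a construction of Brown and Pearcy \cite{BP65}.

\begin{lemma}\label{cells}
Let $T\in\GL(H)$ be of class (F). There are $\delta>0$ and unit vectors $\xi_n$, $n\in\N$, such that:
\begin{enumerate}[(a)]
\item The spaces $F_n:=\Vect(\xi_n,T\xi_n,T^{-1}\xi_n)$ are pairwise orthogonal;
\item The components $u_n$ and $v_n$ of $T\xi_n$ and $T^{-1}\xi_n$ orthogonal to $\xi_n$ have norm at least $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The center of the Calkin algebra is $\C$, and orthogonal projections span a dense subspace of $\calL(H)$. Hence $QT-TQ$ is non-compact for some orthogonal projection $Q$. Replacing $Q$ with $I-Q$ if necessary, we can assume that the essential norm of $(I-Q)TQ$ exceeds some $\delta_0>0$. Every closed subspace of finite codimension then contains a unit vector $\xi\in\im Q$ with $\|(I-Q)T\xi\|\geq\delta_0$, and so $\dist(T\xi,\C\xi)\geq\delta_0$. For all $c\in\C$, such a vector also satisfies
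$$\|T\|\,\|T^{-1}\xi-c\xi\|\geq\|\xi-cT\xi\|\geq\max\bigl(|c|\delta_0,\,1-|c|\,\|T\|\bigr)\geq\frac{\delta_0}{\delta_0+\|T\|}.$$
It suffices to choose such vectors inductively, with $\xi_n$ orthogonal to $F+T^*F+(T^{-1})^*F$, where $F:=\sum_{m<n}F_m$.
\end{proof}

Denote by $\calG$ the class of operators that are similar to a product $LR$ on some $H^m$, where $L$ and $R$ are lower and upper triangular operator matrices whose diagonal entries all equal $I$.

\begin{prop}\label{gauss}
Every invertible operator of class (F) belongs to $\calG$.
\end{prop}

\begin{proof}
For invertible $T$, write $T\to(A,S)$ if $T$ is similar to a matrix $\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ on $H^2$ with $A$ invertible and $S=D-CA^{-1}B$. This matrix equals
$$\begin{bmatrix}I&0\\CA^{-1}&I\end{bmatrix}\begin{bmatrix}A&0\\0&S\end{bmatrix}\begin{bmatrix}I&A^{-1}B\\0&I\end{bmatrix}.$$
Hence $S^{-1}$ is the lower right entry of its inverse, and \emph{if $A$ and $S$ belong to $\calG$ then so does $T$}. The relation persists if $A$ and $S$ are replaced with similar operators, or if an invertible direct summand is added both to $T$ and to one of $A,S$. Moreover, for commuting invertible operators $A,B,X$ with $A-B$ invertible,
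\begin{equation}\label{exchange}
A\oplus B\to(X,ABX^{-1}).
\end{equation}
Indeed, $\left[\begin{smallmatrix}X-B&X-A\\I&I\end{smallmatrix}\right]$ is invertible, and it conjugates $A\oplus B$ into
$$\begin{bmatrix}X&X(A+B-X)-AB\\I&A+B-X\end{bmatrix}.$$
For real $\mu>1$, put $\Delta_\mu:=\mu I\oplus\mu^{-1}I$ on $H^2$. This operator is similar to its inverse and to $\Delta_\mu\oplus\Delta_\mu$.

\vskip 2mm
\noindent\textbf{Step 1: $Z\oplus\Delta_\mu\in\calG$ for all $Z\in\GL(H)$.}
Suppose first that $Z-Z^{-1}$ is invertible. Let $Y$ be the sum of countably infinitely many copies of $Z\oplus Z^{-1}$. By \eqref{exchange} we have $Y\to(I,I)$, so $Y\in\calG$. Also $\Delta_\mu\to(Y,Y^{-1})$, whence $Z\oplus\Delta_\mu\to(Z\oplus Y,Y^{-1})$. Both terms are similar to $Y$, which settles this case.

In general, take $t>\max(1,\|Z\|,2\|Z^{-1}\|)$. By \eqref{exchange},
\begin{align*}
Z\oplus\Delta_\mu&\to(Z\oplus tI\oplus\Delta_\mu,\ t^{-1}I\oplus\Delta_\mu),\\
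Z\oplus tI\oplus\Delta_\mu&\to(\tfrac t2Z\oplus\Delta_\mu,\ 2I\oplus\Delta_\mu),
\end{align*}
and the first case applies to $t^{-1}I$, $\frac t2Z$ and $2I$.

\vskip 2mm
\noindent\textbf{Step 2: If $T\in\GL(H)$ has $2$ and $1/2$ as eigenvalues of infinite multiplicity, then $T\in\calG$.}
In each of the two eigenspaces, take a closed subspace of infinite dimension and codimension. Their sum is direct and closed, because $\frac23(T-\frac12I)$ is the identity on the first and zero on the second. Thus $T$ is similar to $\left[\begin{smallmatrix}\Delta_2&*\\0&Z\end{smallmatrix}\right]$ for some $Z\in\GL(H)$. Take $\mu>\max(\|Z\|,\|Z^{-1}\|)$. Applying to the block $\Delta_2$ the similarity used for \eqref{exchange}, with $X=\Delta_\mu^{-1}$, we obtain
$$T\to\Bigl(\Delta_\mu^{-1},\begin{bmatrix}\Delta_\mu&*\\0&Z\end{bmatrix}\Bigr).$$
The spectra of $\Delta_\mu$ and $Z$ are disjoint, so the second term is similar to $Z\oplus\Delta_\mu$. By Step 1, both terms belong to $\calG$.

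\vskip 2mm
\noindent\textbf{Step 3: The general case.}
Let $T$ be of class (F), and use the notation of Lemma \ref{cells}. Choose $\tau_n\in\{2,1/2\}$ so that both values occur for infinitely many even $n$ and for infinitely many odd $n$. Define vectors $w_n,y_n\in F_n$ as follows.
\begin{itemize}
\item For even $n$, put $w_n:=\xi_n$, and take $y_n\in\xi_n+\C u_n$ with $\langle T\xi_n,y_n\rangle=\tau_n$. Note that $\langle w_n,y_n\rangle=1$.
\item For odd $n$, put $w_n:=T^{-1}\xi_n-\tau_n\xi_n$ and $y_n:=u_n+\omega_nv_n$, where $|\omega_n|=1$ and $\langle u_n,\omega_nv_n\rangle\geq0$. Then $\langle\xi_n,y_n\rangle=0$, $|\langle w_n,y_n\rangle|\geq\delta^2$ and $|\langle Tw_n,y_n\rangle|\geq\delta^2/2$.
\end{itemize}
The sequences $(w_n)$ and $(y_n)$ are bounded, and $Tw_n\in F_n$ for all $n$. Since the $F_n$ are orthogonal,
$$E:x\longmapsto\sum_n\frac{\langle x,y_n\rangle}{\langle w_n,y_n\rangle}\,w_n$$
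is a bounded idempotent. Its range has $(w_n)$ as an orthogonal basis, and its kernel contains $\xi_n$ for odd $n$.

Write $T$ as a matrix along $\im E\oplus\Ker E$. Its upper left entry $A$ multiplies $w_n$ by $\langle Tw_n,y_n\rangle/\langle w_n,y_n\rangle$. These numbers are bounded and bounded away from $0$, and they equal $\tau_n$ for even $n$. Hence $A$ is invertible and $T\to(A,S)$, where for odd $n$
$$S^{-1}\xi_n=(I-E)T^{-1}\xi_n=(I-E)(w_n+\tau_n\xi_n)=\tau_n\xi_n.$$
Step 2 applies to $A$ and to $S$, and therefore $T\in\calG$.
\end{proof}

\begin{cor}\label{Fcor}
An invertible operator of class (F) is a commutator and a product of four involutions.
\end{cor}

\begin{proof}
Up to similarity, the operator is $LR$ on $H^m$, as above. Let $B$ be the diagonal matrix with entries $2^{2i-m-1}I$, $1\leq i\leq m$. Then $LR=(LB)(B^{-1}R)$. The two factors are triangular with distinct scalar diagonal entries, so they are similar to $B$ and $B^{-1}$, respectively. Hence $LR$ is a commutator. If $J$ reverses the order of the $m$ summands, then $JBJ=B^{-1}$, so $B=J(JB)$ and its inverse are products of two involutions.
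\end{proof}

\subsection{Operators of class (F)}

Corollary \ref{Fcor} takes care of $\bfn=(2,2,2,2)$. For the other three lists we have $N\geq3$, and three of the strata will play the part of the three handles that carried $U_1,U_2,U_3$ in Section \ref{hypsection}.

\begin{lemma}\label{threeclasses}
Let $N\geq3$, and let $T_1,\dots,T_N\in\GL(H)$ be of class (F). There are operators $T'_s$, similar to $T_s$, such that $\calD(\{T'_1,T'_2,T'_3\},\calL(H))=\calL(H)$ and $T'_1\cdots T'_N$ is of class (F).
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of triples $(B_1,B_2,B_3)$ for which $\calD(\{B_1,B_2,B_3\},\calL(H))=\calL(H)$. It is open, since surjectivity is an open condition on bounded linear maps between Banach spaces. It is stable under multiplying each $B_i$ by a non-zero scalar.

Let $\mathcal{Q}$ be the set of square-zero operators whose range is closed, infinite-dimensional and of infinite codimension in the kernel. This is a single similarity class. We first find a point of $\Omega$ in $\mathcal{Q}^3$. On $H^5$, with the operators $U_j$ of Corollary \ref{absorb}(b), consider the following elements of $\mathcal{Q}$:
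$$q_1:=e_{21}+e_{43},\quad q_2:=e_{32}+e_{54},\quad q_3:=U_1e_{12}+U_2e_{13}+U_3e_{14}+e_{15}.$$
As in \cite{dSPsum}, $q_1$ and $q_2$ are the odd and even halves of a shift $J:=q_1+q_2$. The algebra generated by $q_1,q_2,q_3$ contains $e_{11}=q_3J^4$, then $e_{i1}=J^{i-1}e_{11}$, and then $U_je_{11}=q_3e_{j+1,1}$. Since $q_3J^{5-i}-e_{1i}$ is a sum of terms $U_je_{1l}$ with $l<i$, it contains every $e_{1i}$, by induction. Hence it contains $\sum_iU_je_{ii}$ for $j=1,2,3$. Applying Corollary \ref{absorb}(b) to each entry, we get $(q_1,q_2,q_3)\in\Omega$.

Next, let $T\in\GL(H)$ be of class (F). With the notation of Lemma \ref{cells}, let $H_1$ and $H_2$ be the closed spans of $(\xi_n)_{n\text{ even}}$ and $(u_n)_{n\text{ even}}$, and let $H_3:=(H_1\oplus H_2)^\perp$. The three spaces are infinite-dimensional, and the $(2,1)$ entry of $T$ is the isomorphism $\xi_n\mapsto u_n$. Put $D_\varepsilon:=I\oplus\varepsilon^{-2}I\oplus\varepsilon^{-1}I$. In $\varepsilon^2D_\varepsilon TD_\varepsilon^{-1}$, the $(2,1)$ entry is unchanged and all the others tend to $0$ with $\varepsilon$, so the limit lies in $\mathcal{Q}$. Thus every element of $\mathcal{Q}$ is a limit of non-zero multiples of operators similar to $T$. Consequently, we can choose $T'_s$ similar to $T_s$, for $1\leq s\leq N$, with $(T'_1,T'_2,T'_3)\in\Omega$.

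Suppose that $T'_1\cdots T'_N$ is not of class (F). Take $\xi_n$, $u_n$ and $H_1$ as above for $T=T'_1$, and let $Q$ be the orthogonal projection onto $H_1$. Put $T''_1:=(I+\varepsilon Q)T'_1(I+\varepsilon Q)^{-1}$, with $\varepsilon>0$ so small that $(T''_1,T'_2,T'_3)\in\Omega$. If $T''_1T'_2\cdots T'_N$ were not of class (F) either, then $T''_1-\nu T'_1$ would be compact for some $\nu\in\C$. For odd $n$ we have $T''_1\xi_n=T'_1\xi_n$, which forces $\nu=1$. For even $n$ we have $(T''_1-T'_1)\xi_n=-\frac{\varepsilon}{1+\varepsilon}u_n$, which contradicts compactness. Hence it suffices to replace $T'_1$ with $T''_1$.
\end{proof}

Finally, assume that $N\geq3$ and let $T\in\GL(H)$ be of class (F). By Proposition \ref{existstrat}, $T$ has a stratification $(T_1,\dots,T_N)$ with terms of class (F). Choose $T'_1,\dots,T'_N$ as in Lemma \ref{threeclasses}. By Corollary \ref{Fcor}, we have $T'_1\cdots T'_N=[A,B]$ for some $A,B\in\GL(H)$. The homomorphism $\rho$ defined by $\rho(a):=A$, $\rho(b):=B$ and $\rho(c_s):=T'_s$ satisfies the assumptions of Proposition \ref{criterion}, so $T$ is an $\bfn$-product. Together with Propositions \ref{obstruction} and \ref{compactcase}, this proves Theorem \ref{euclidean}.

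\end{document}
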